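\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\frm{\mathfrak{m}}
\def\al{\widetilde{\alpha}}

\begin{document}

\title{Minimal exponents and periods: a~short~proof of Teissier's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teissier conjectured that restricting an isolated hypersurface singularity to a smooth hypersurface lowers its minimal exponent by at least $\frac{1}{\theta+1}$, where $\theta$ is the {\L}ojasiewicz exponent of the gradient. Dirks and Musta\c{t}\u{a} \cite{DM} proved this by establishing new properties of Hodge ideals. We give a short proof using integrals over vanishing cycles. It starts from Loeser's deformation \cite{Loeser} and replaces the equation of the hyperplane by a product of new variables. A residue computation then reduces the conjecture to the semicontinuity of the minimal exponent.
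\end{abstract}

\maketitle

\section{Introduction}

Consider a nonzero regular function $f$ on a smooth complex algebraic variety $X$, and a point $P$ at which $f$ vanishes. If $b(s)$ is the Bernstein-Sato polynomial of $f$ at $P$, the \emph{minimal exponent} $\al_P(f)$ is the smallest $\alpha$ such that $-\alpha$ is a root of $b(s)/(s+1)$. It is infinite at a smooth point. At an isolated singular point it is also called the \emph{Arnold exponent}, and it governs the asymptotic behavior of integrals over vanishing cycles \cite{Mal74}, \cite{Mal75}.

To an isolated singularity Teissier \cite{Tei77} attached the number
\begin{equation}\label{eq_theta}
\theta_P(f)=\max_E\frac{{\rm ord}_E(J_f)}{{\rm ord}_E(\frm_P)}.
\end{equation}
Here $J_f$ is the Jacobian ideal, $\frm_P$ is the ideal of $P$, and the maximum is over the prime divisors over $X$ centered at $P$. Our purpose is to give a simple proof of the following theorem, conjectured in \cite{Tei80} and first proved by Dirks and Musta\c{t}\u{a} \cite{DM}.

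\begin{thm}\label{thm_main}
Let $n=\dim(X)\geq 2$ and let $f$ have an isolated singularity at $P$. For every smooth hypersurface $H\subseteq X$ through $P$ such that $f\vert_H\neq 0$, we have
$$\al_P(f)\geq\al_P(f\vert_H)+\frac{1}{\theta_P(f)+1}.$$
\end{thm}

As in \cite{DM}, iteration gives a bound that involves only Teissier's invariants.

\begin{cor}\label{cor_main}
For $f$ as above and general smooth hypersurfaces $H_1,\ldots,H_{n-1}$ through $P$, we have
$$\al_P(f)\geq\frac{1}{\theta_P(f)+1}+\sum_{i=1}^{n-1}\frac{1}{\theta_P(f\vert_{H_1\cap\ldots\cap H_i})+1}.$$
\end{cor}

To describe the earlier work, take local coordinates $x=(x',x_n)$ at $P$ with $H=(x_n=0)$, and put $g=f(x',0)$ and $\theta=\theta_P(f)$. Loeser \cite{Loeser} joined $g+x_n^m$ to $f$ by the family $f(x',sx_n)+(1-s)x_n^m$, for an integer $m\geq\theta+1$. By semicontinuity and the Thom-Sebastiani formula, the minimal exponent of the general member is at least $\al_0(g)+\frac{1}{m}$. By Varchenko's theorem on families with constant Milnor number, it equals $\al_0(f)$. This proves the theorem with $\lceil\theta\rceil$ in place of $\theta$.

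To remove the rounding, one needs a substitute for a fractional power $x_n^{m/d}$. Elduque and Musta\c{t}\u{a} \cite{EM} used the cover $x_n=y^d$. This introduces the Jacobian factor $y^{d-1}$, which numerical properties of the minimal exponent do not control. They kept track of it with multiplier ideals and obtained the analogue of Theorem~\ref{thm_main} for log canonical thresholds. The proof in \cite{DM} keeps track of it with Hodge ideals. It requires new theorems on these ideals under finite maps and in families with constant Milnor number, their comparison with the microlocal $V$-filtration and with the spectrum, and a Thom-Sebastiani theorem for microlocal multiplier ideals.

We keep Loeser's strategy, but substitute $x_n=y_1\cdots y_d$. The role of $x_n^{m/d}$ is then played by $y_1^m+\ldots+y_d^m$, whose minimal exponent is $\frac{d}{m}$. No Jacobian factor appears: since
$$dy_1\wedge\ldots\wedge dy_d=dx_n\wedge\frac{dy_2}{y_2}\wedge\ldots\wedge\frac{dy_d}{y_d},$$
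integration over a torus turns the volume form in $y$ into a constant multiple of $dx_n$. This leads to the following result, which is the new ingredient of the proof.

\begin{thm}\label{thm_product}
Let $f\colon(\C^n,0)\to(\C,0)$, with $n\geq 2$, be a holomorphic germ with a critical point at $0$. Suppose that for some $\theta,K>0$ we have
\begin{equation}\label{eq_Loj}
|x|^{\theta}\leq K\cdot|\nabla f(x)|\quad\text{for $x$ near $0$}.
\end{equation}
Given positive integers $d$ and $m$ with $\frac{d}{m}<\frac{1}{\theta+1}$, put
\begin{equation}\label{eq_F}
F_s(x',y_1,\ldots,y_d)=f(x',sy_1\cdots y_d)-(y_1^m+\ldots+y_d^m).
\end{equation}
There is a countable set $\Sigma\subseteq\C$ such that if $s\notin\Sigma$ and $F_s$ has an isolated critical point at $0$, then $\al_0(F_s)\leq\al_0(f)$.
\end{thm}

When $g$ has an isolated singularity, Theorem~\ref{thm_main} follows at once: for small $s\notin\Sigma$ we get
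$$\al_0(f)\geq\al_0(F_s)\geq\al_0(F_0)=\al_0(g)+\frac{d}{m},$$
and $\frac{d}{m}$ can be taken arbitrarily close to $\frac{1}{\theta+1}$.

This argument uses three classical facts about the minimal exponent of an isolated singularity: its description by periods, the Thom-Sebastiani formula, and semicontinuity. All three already underlie Loeser's bound. Hodge ideals, $V$-filtrations, and families with constant Milnor number do not appear. As in \cite{DM}, the case when $f\vert_H$ has a non-isolated singularity is reduced to the isolated one by moving $H$. For that reduction only, we quote the general semicontinuity theorem of Musta\c{t}\u{a} and Popa \cite{MP}, whose proof does use Hodge ideals.

The proof of Theorem~\ref{thm_product} combines two known ideas. The first is that the vanishing cycles in $f^{-1}(t)$ fit in a ball whose radius is of order $|t|^{1/(\theta+1)}$. Such vanishing rates go back to \cite{Tei77} and are related to Teissier's motivation for the conjecture (see \cite{Tei12}). We prove the version we need by a gradient flow estimate in the manner of {\L}ojasiewicz. The second is the constant term computation that gives the hypergeometric period of the Dwork pencil (see \cite{COGP} for the quintic).

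Section~2 recalls the facts about periods and minimal exponents that we use. In Section~3 we prove Theorem~\ref{thm_product}, and in Section~4 we deduce Theorem~\ref{thm_main}.

\section{Periods and minimal exponents}

The material in this section is standard; see \cite{Mal74} and \cite[Chapter~10]{AGZV}. The minimal exponent depends only on the analytic germ, so we work with holomorphic functions. All cycles are piecewise smooth and have compact support.

Let $h\colon(\C^n,0)\to(\C,0)$, with $n\geq 2$, have an isolated critical point. For a small open ball $B$ centered at $0$, called a \emph{Milnor ball}, and for $\eta>0$ small with respect to $B$, the Milnor fibers $M_t=B\cap h^{-1}(t)$ form a locally trivial fibration over $0<|t|<\eta$. If $B'\subseteq B$ is a smaller ball centered at $0$, then $M_t\cap B'\hookrightarrow M_t$ is a homotopy equivalence for all sufficiently small $t\neq 0$.

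Let $S_{\eta}$ be the universal cover of the punctured disc $0<|t|<\eta$. We write $t$ also for a point of $S_\eta$, that is, for $t$ together with a value of $\log t$. A \emph{period} of $h$ is a holomorphic function on $S_{\eta}$ of the form
$$I(t)=\int_{\gamma(t)}\frac{\omega}{dh},$$
where $\omega$ is a holomorphic $n$-form on a Milnor ball $B$ and $\gamma(t)\in H_{n-1}(M_t,\Z)$ is a locally constant family of classes. We are free to shrink $B$ and $\eta$.

We will compute periods on the complement of the Milnor fiber. Since $B$ is contractible, the Gysin sequence shows that Leray's tube map
$$\tau\colon H_{n-1}(M_t,\Z)\to H_n(B\smallsetminus M_t,\Z)$$
is an isomorphism. It can be described as follows. Suppose that cycles $\gamma_u$ representing $\gamma(u)$ vary smoothly with $u$ in a closed disc $\Delta$. As $u$ runs over $\partial\Delta$, they sweep out a cycle that represents $\tau\gamma(t)$ for every $t$ in the interior of $\Delta$. Homologies have compact support, so any cycle $\Gamma$ representing $\tau\gamma(t_0)$ also represents $\tau\gamma(t)$ for $t$ near $t_0$. Leray's residue formula \cite{Leray} thus gives
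\begin{equation}\label{eq_Leray}
I(t)=\frac{1}{2\pi i}\int_{\Gamma}\frac{\omega}{h-t}\quad\text{for $t$ near $t_0$}.
\end{equation}

\begin{rmk}\label{rmk_any_cycle}
Let $t_0\in S_\eta$. Since $\tau$ is surjective, for \emph{every} $n$-cycle $\Gamma$ in $B\smallsetminus M_{t_0}$ the right-hand side of (\ref{eq_Leray}) agrees near $t_0$ with a period of $h$.
\end{rmk}

Given a positive integer $N$, we say that a function $\varphi$ on $S_{\eta}$ is \emph{of type $N$} if
$$\varphi(t)=\sum_{j=0}^{N-1}\varphi_j(t^{1/N})(\log t)^j,$$
with each $\varphi_j$ holomorphic on the punctured disc of radius $\eta^{1/N}$. This property is preserved by differentiating $\varphi$ and by replacing $N$ with a multiple. After expanding the $\varphi_j$ in Laurent series, we denote by $c_{\beta,j}(\varphi)$ the coefficient of $t^{\beta-1}(\log t)^j$.

\begin{rmk}\label{rmk_coefficients}
The coefficients $c_{\beta,j}(\varphi)$ depend only on $\varphi$. Moreover, a locally uniform limit of functions of type $N$ on $S_\eta$ is of type $N$, and its coefficients are the limits of the coefficients. Indeed, replacing $\log t$ by $\log t+2\pi iN\nu$, for $0\leq\nu<N$, leaves $t^{1/N}$ unchanged. This gives a Vandermonde system for the $\varphi_j(t^{1/N})$ whose determinant is a nonzero constant. Hence the $\varphi_j$ are determined by $\varphi$ and depend continuously on it. By Cauchy's formula, the same holds for their Laurent coefficients.
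\end{rmk}

We can now state the three facts mentioned in the Introduction.

\begin{thm}[Malgrange \cite{Mal74}, \cite{Mal75}]\label{thm_Malgrange}
There is an $N$, depending only on $h$, such that all periods of $h$ are of type $N$. The minimal exponent $\al_0(h)$ is the smallest $\beta$ such that $c_{\beta,j}(I)\neq 0$ for some period $I$ of $h$ and some $j$.
\end{thm}

\begin{thm}[Thom-Sebastiani formula, {\cite[Example~(6.8)]{Mal74}}]\label{thm_TS}
If $h_1$ and $h_2$ are germs with isolated critical points, in disjoint sets of variables, then $\al_0(h_1+h_2)=\al_0(h_1)+\al_0(h_2)$.
\end{thm}

Germs in one variable are allowed here. Such a germ of multiplicity $m\geq 2$ has minimal exponent $\frac{1}{m}$.

\begin{thm}[Semicontinuity, {\cite[Theorem~2.11]{Steenbrink}}]\label{thm_semicont}
Let $(h_s)$ be a holomorphic family of germs, each having a critical point at $0$ with critical value $0$. If the critical point of $h_0$ is isolated, then for $|s|$ small so is that of $h_s$, and $\al_0(h_s)\geq\al_0(h_0)$.
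\end{thm}

\section{Periods under product substitutions}

In this section we prove Theorem~\ref{thm_product}, whose notation and hypotheses we keep. By (\ref{eq_Loj}), the critical point of $f$ is isolated. Let $B$ be a Milnor ball for $f$ on which (\ref{eq_Loj}) holds, and let $\gamma(t)$ be a locally constant family of classes in the Milnor fibers of $f$. We first find small representatives for the tubes over these classes.

\begin{lem}\label{lem_small}
Put $A=1+2(\theta+1)K$. If $\eta$ is small enough, then for every $t_0\in S_{\eta}$ the class $\tau\gamma(t_0)$ is represented by a cycle $\Gamma$ on which
$$|f(x)-t_0|=\tfrac{1}{2}|t_0|\quad\text{and}\quad |x|^{\theta+1}\leq A|t_0|.$$
\end{lem}

\begin{proof}
Choose $\eta$ such that the Milnor fibration is defined over $0<|t|<2\eta$ and $B$ contains the closed ball $|x|^{\theta+1}\leq A\eta$. Let $t_1=\delta t_0$, with $0<\delta<1$ so small that $\gamma(t_1)$ is represented by a cycle $\sigma$ in the ball $|x|^{\theta+1}<|t_0|$. On $B\smallsetminus\{0\}$ consider the vector field
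$$\xi=\frac{1}{|\nabla f|^2}\left(\overline{\frac{\partial f}{\partial x_1}},\ldots,\overline{\frac{\partial f}{\partial x_n}}\right).$$
It satisfies $df(\xi)=1$, and (\ref{eq_Loj}) gives $|x|^{\theta}|\xi|\leq K$.

Let $\Delta$ be the disc $|u-t_0|\leq\frac{1}{2}|t_0|$. For $u\in\Delta$, we move the points of $\sigma$ along the solutions $x(r)$ of
$$\dot{x}=(u-t_1)\xi(x),\quad 0\leq r\leq 1.$$
Along such a solution, $f(x(r))=t_1+r(u-t_1)$ stays on the segment from $t_1$ to $u$, which lies in the half-plane ${\rm Re}(t/t_0)>0$. Since $|u-t_1|\leq 2|t_0|$, we also have
$$\frac{d}{dr}|x|^{\theta+1}\leq(\theta+1)|x|^{\theta}|\dot{x}|\leq 2(\theta+1)K|t_0|,$$
hence $|x(r)|^{\theta+1}\leq A|t_0|$. The solution therefore stays in a compact subset of $B\smallsetminus\{0\}$ and exists up to $r=1$. At $r=1$ we obtain cycles $\gamma_u$ that represent $\gamma(u)$ and vary smoothly with $u\in\Delta$. We take for $\Gamma$ the cycle that they sweep out over $\partial\Delta$.
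\end{proof}

Given a holomorphic form $\omega=a(x)\,dx_1\wedge\ldots\wedge dx_n$ on $B$, consider the following periods of $f$:
$$I_k(t)=\int_{\gamma(t)}\frac{x_n^{mk}\omega}{df}\quad\text{for}\quad k\geq 0.$$
We write $I_k^{(\ell)}$ for the $\ell$-th derivative of $I_k$.

\begin{prop}\label{prop_series}
For every $s\neq 0$ there is $\eta_s>0$ such that the series
\begin{equation}\label{eq_series}
Q_s(t)=\sum_{k\geq 0}\frac{s^{-mk}}{(k!)^d}\,I_k^{(dk)}(t)
\end{equation}
converges locally uniformly on $S_{\eta_s}$. If $F_s$ has an isolated critical point at $0$, then, for $\eta_s$ small enough, $Q_s$ is a period of $F_s$.
\end{prop}

\begin{proof}
Let $t_0$ and $\Gamma$ be as in Lemma~\ref{lem_small}. Define $\rho>0$ by $\rho^m=\frac{|t_0|}{8d}$, and let $T$ be the torus $|y_2|=\ldots=|y_d|=\rho$ (a point, if $d=1$). We map $\Gamma\times T$ to the space $\C^{n-1+d}$ with coordinates $(x',y_1,\ldots,y_d)$ by setting
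$$y_1=\frac{x_n}{sy_2\cdots y_d}.$$
This defines a cycle $W$ of dimension $n-1+d$. Under this map $F_s$ pulls back to $f(x)-q$, where
$$q=y_1^m+\ldots+y_d^m=\frac{(x_n/s)^m}{y_2^m\cdots y_d^m}+y_2^m+\ldots+y_d^m.$$
The form
$$\Omega=s\cdot a(x',sy_1\cdots y_d)\,dx_1\wedge\ldots\wedge dx_{n-1}\wedge dy_1\wedge\ldots\wedge dy_d$$
is holomorphic near $0$ and pulls back to $\omega\wedge\frac{dy_2}{y_2}\wedge\ldots\wedge\frac{dy_d}{y_d}$.

By Lemma~\ref{lem_small}, on $W$ we have
$$\frac{|y_1|}{\rho}=\frac{|x_n|}{|s|\rho^d}\leq\frac{A^{1/(\theta+1)}(8d)^{d/m}}{|s|}\cdot|t_0|^{\frac{1}{\theta+1}-\frac{d}{m}}.$$
The exponent of $|t_0|$ is positive by hypothesis. We can thus choose $\eta_s\leq\eta$ such that $|y_1|\leq\rho$ on $W$ whenever $|t_0|<\eta_s$. For such $t_0$ and for $|t-t_0|<\frac{1}{4}|t_0|$, on $\Gamma\times T$ we have $|q|\leq\frac{1}{8}|t_0|$ and $|f-t|\geq\frac{1}{4}|t_0|$. Hence $F_s-t$ does not vanish on $W$, and the expansion
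$$\frac{1}{F_s-t}=\sum_{\ell\geq 0}\frac{q^{\ell}}{(f-t)^{\ell+1}}$$
converges uniformly in $t$ and on $\Gamma\times T$.

We integrate term by term, first over $T$. Up to the factor $(2\pi i)^{d-1}$, this extracts the constant term of $q^{\ell}$ as a Laurent polynomial in $y_2,\ldots,y_d$. A term of the multinomial expansion of $q^\ell$ is constant exactly when the $d$ summands of $q$ all occur with the same exponent $k$. So the constant term is $\frac{(dk)!}{(k!)^d}(x_n/s)^{mk}$ if $\ell=dk$, and it is $0$ if $d$ does not divide $\ell$. For $t$ near $t_0$ we obtain
\begin{equation}\label{eq_key}
\frac{1}{(2\pi i)^d}\int_W\frac{\Omega}{F_s-t}
=\sum_{k\geq 0}\frac{s^{-mk}}{(k!)^d}\cdot\frac{(dk)!}{2\pi i}\int_{\Gamma}\frac{x_n^{mk}\omega}{(f-t)^{dk+1}}
=\sum_{k\geq 0}\frac{s^{-mk}}{(k!)^d}\,I_k^{(dk)}(t),
\end{equation}
where the second equality follows by differentiating (\ref{eq_Leray}). The convergence is uniform near $t_0$. Since $t_0\in S_{\eta_s}$ is arbitrary, the first assertion follows.

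Suppose now that $F_s$ has an isolated critical point, and fix a Milnor ball for $F_s$ on which $\Omega$ is holomorphic. On $W$ we have $|x'|^{\theta+1}\leq A|t_0|$ and $|y_i|^m\leq|t_0|$ for all $i$. After decreasing $\eta_s$, we may therefore assume that $W$ lies in this ball and that the Milnor fibration of $F_s$ is defined over $0<|t|<\eta_s$. Fix one $t_0\in S_{\eta_s}$. By Remark~\ref{rmk_any_cycle}, the left-hand side of (\ref{eq_key}) agrees near $t_0$ with a period of $F_s$. By analytic continuation, $Q_s$ equals this period on all of $S_{\eta_s}$.
\end{proof}

It remains to check that for most $s$ the leading term of $I_0$ is not cancelled in (\ref{eq_series}).

\begin{proof}[Proof of Theorem~\ref{thm_product}]
Let $\alpha=\al_0(f)$. By Theorem~\ref{thm_Malgrange}, we can choose $\omega$, $\gamma$, and $j$ such that $c_{\alpha,j}(I_0)\neq 0$. By the same theorem, the $I_k$ and their derivatives are all of type $N$ for a single $N$. Proposition~\ref{prop_series} and Remark~\ref{rmk_coefficients} give
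$$c_{\alpha,j}(Q_s)=\sum_{k\geq 0}\frac{c_{\alpha,j}\big(I_k^{(dk)}\big)}{(k!)^d}\,s^{-mk},$$
the series being convergent for every $s\neq 0$. The right-hand side is thus an entire function of $s^{-m}$, and its constant term $c_{\alpha,j}(I_0)$ is nonzero. It follows that the set
$$\Sigma=\{0\}\cup\{s\neq 0\mid c_{\alpha,j}(Q_s)=0\}$$
is countable. If $s\notin\Sigma$ and $F_s$ has an isolated critical point at $0$, then $Q_s$ is a period of $F_s$ with $c_{\alpha,j}(Q_s)\neq 0$. Theorem~\ref{thm_Malgrange}, applied to $F_s$, gives $\al_0(F_s)\leq\alpha$.
\end{proof}

\section{Proof of Teissier's conjecture}

We return to the setting of Theorem~\ref{thm_main}. There is nothing to prove if $P$ is a smooth point of the hypersurface $Y$ defined by $f$, since then $\al_P(f)=\infty$. We thus assume that $P$ is a critical point of $f$. After shrinking $X$, we may assume that it is the only one, and that there are algebraic coordinates $x_1,\ldots,x_n$ on $X$, having $P$ as their only common zero, such that $H=(x_n=0)$. We need two standard remarks.

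\begin{rmk}\label{rmk_Loj}
The inequality (\ref{eq_Loj}) holds with $\theta=\theta_P(f)$; this is part of the theory in \cite{LT}. To see it directly, take a log resolution of $\frm_P\cdot J_f$. In suitable coordinates $z_i$ around a point over $P$, the pull-backs of $|x|$ and $|\nabla f|$ are comparable to $\prod_i|z_i|^{a_i}$ and $\prod_i|z_i|^{b_i}$, respectively. By (\ref{eq_theta}) we have $b_i\leq\theta a_i$ for all $i$, so the pull-back of $|x|^{\theta}/|\nabla f|$ is locally bounded. Since the resolution is proper, $|x|^{\theta}/|\nabla f|$ is bounded near $P$.
\end{rmk}

\begin{rmk}\label{rmk_isolated}
It suffices to prove Theorem~\ref{thm_main} when $f\vert_H$ has an isolated singularity at $P$. We recall the argument, which appears in \cite{EM} and \cite{DM}. For $v\in\C^{n-1}$, let $H_v$ be the smooth hypersurface $x_n=v_1x_1+\ldots+v_{n-1}x_{n-1}$, so that $H_0=H$. For general $v$, Bertini's theorem shows that $Y\cap H_v$ is smooth away from $P$, hence $f\vert_{H_v}$ has an isolated singularity at $P$.

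By \cite[Theorem~E(2)]{MP}, for a family of effective divisors in the fibers of a smooth morphism, the minimal exponent along a section is lower semicontinuous. We apply this over the Zariski open set of those $v$ for which the germ of $f\vert_{H_v}$ at $P$ is nonzero. Given $\epsilon>0$, we get $\al_P(f\vert_{H_v})>\al_P(f\vert_H)-\epsilon$ for general $v$. Letting $\epsilon\to 0$, we see that the theorem for the general $H_v$ implies the theorem for $H$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Using the coordinates $x_1,\ldots,x_n$, we view $f$ as a holomorphic germ on $(\C^n,0)$. By the two remarks, $f$ satisfies (\ref{eq_Loj}) with $\theta=\theta_P(f)$, and we may assume that $g=f(x',0)$ has an isolated critical point at $0$.

Let $d$ and $m$ be positive integers with $\frac{d}{m}<\frac{1}{\theta+1}$; in particular, $m\geq 2$. Every member of the family (\ref{eq_F}) has a critical point at $0$, with critical value $0$. For
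$$F_0=g(x')-y_1^m-\ldots-y_d^m$$
this critical point is isolated, and $\al_0(F_0)=\al_0(g)+\frac{d}{m}$ by Theorem~\ref{thm_TS}. Choose $s$ close to $0$ and outside the countable set $\Sigma$ of Theorem~\ref{thm_product}. By Theorem~\ref{thm_semicont}, $F_s$ has an isolated critical point at $0$ and $\al_0(F_s)\geq\al_0(F_0)$. Theorem~\ref{thm_product} now gives
$$\al_0(f)\geq\al_0(F_s)\geq\al_0(g)+\frac{d}{m}.$$
We conclude by letting $\frac{d}{m}$ increase to $\frac{1}{\theta+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
We may again assume that $P$ is a singular point. By Bertini's theorem, each $f\vert_{H_1\cap\ldots\cap H_i}$ has an isolated singularity at $P$, so we can apply Theorem~\ref{thm_main} $n-1$ times. The last restriction is a function on a smooth curve. If its multiplicity at $P$ is $e$, then its minimal exponent is $\frac{1}{e}$ and its invariant $\theta_P$ is $e-1$. This accounts for the last term of the sum.
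\end{proof}

\end{document}
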